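# Greek letter redshift: algebraic K-theory detects the divided β-family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and let $R$ be any $E_\infty$-ring with $L_{K(1)}R\neq0$. We prove that every element of the $p$-local stable stems of Adams–Novikov filtration at most two is nonzero in $K_*(R)$. This proves the case $n=1$ of Angelini-Knoll's Greek letter redshift conjecture for all rings, and answers his question about the divided β-family. For $p\ge5$ it determines the Hurewicz image of $p$-completed $K(ku_p)$. We also prove the conjecture at every height for the connective cover of $L_n^fS$.

## 1. Introduction

Fix a prime $p$, put $q=2p-2$, and let $S$ be the $p$-local sphere. A ring spectrum *detects* a family in $\pi_*S$ if every member has nonzero image under the unit map. At odd primes $K(\mathbb Z)$ detects the α-family, by work of Quillen. Angelini-Knoll proposed the following generalization.

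**Conjecture** [AK23, Conjecture 1.1]. *Suppose that the $n$-th and $(n+1)$-st Greek letter families exist and are nonzero in $\pi_*S$. If a commutative ring spectrum $R$ detects the $n$-th family, then $K(R)$ detects the $(n+1)$-st.*

### Previous results

The best previous result is in [AK23]. For $p\geq5$, the elements $\beta_k$ with $p\nmid k$ are detected by $K(K(\mathbb Z))$, and by $K(K(\mathbb F)_p)$ when $\mathbb F$ is a finite field whose order generates $(\mathbb Z/p^2)^\times$. The proof works modulo $(p,v_1)$, where the elements $\beta_{pk}$ vanish. That paper asks for detection of the entire divided β-family.

The calculations for $K(\ell)$ and $K(BP\langle n\rangle)$ in [AR, AACHR, HRW, AK26] are also made modulo $(p,v_1,\dots,v_n)$, so they cannot see these elements. The redshift theorem of [BSY] shows that $K(R)$ has the expected height, but not which elements of $\pi_*S$ it detects.

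### New results

Let $F^s\subset\pi_*S$ denote the elements of Adams–Novikov filtration at least $s$.

**Theorem A.** *Let $p$ be odd, and let $R$ be an $E_\infty$-ring with $L_{K(1)}R\neq0$. Then*
$$\ker\big(\pi_*S\to\pi_*K(R)^\wedge_p\big)\subset F^3 .$$
*Equality holds if $p\geq5$ and $R$ is $\ell_p$, $ku_p$ or $KU_p$.*

The Adams–Novikov 2-line is generated by the divided β-elements [MRW]. So $K(R)$ detects every nonzero divided β-element that exists in homotopy.

Theorem A applies to $ko$, $ku$, $KU$, $tmf$ and $MU$. It also applies to $R=K(A)$ for every commutative ring $A$ with $A[1/p]\ne0$. Indeed, such an $A$ maps to an algebraically closed field of characteristic different from $p$, whose $p$-completed K-theory is $ku_p$ by Suslin's theorem.

**Corollary B.** *Let $p\ge5$ and let $R$ be an $E_\infty$-ring. Then $K(R)$ detects $\{\beta_k\}_{k\geq1}$ if and only if $L_{K(1)}R\ne0$. In particular, the conjecture holds for $n=1$ and every $R$.*

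The ring $K(\mathbb F)_p$ above is the $p$-completion of $\tau_{\ge0}L_1S$. We also treat its analogue at every height.

**Theorem C.** *Let $p$ be any prime, let $n\geq1$, and put $j_n=\tau_{\geq0}L_n^fS$. The kernel of $\pi_*S\to\pi_*K(j_n)_{(p)}$ is contained in $F^{n+2}$.*

Thus $K(j_n)$ detects every nonzero $(n+1)$-st Greek letter element of the expected filtration $n+1$, divided or not. For example, for $p\ge7$ it follows from [MRW] that $K(j_2)$ detects all the $\gamma_k$, although these vanish in $j_2$.

We do not prove the conjecture for arbitrary $R$ when $n\geq2$.

### Method

We take from [AACHR, §7] the idea of following periodic classes of the sphere along the circle trace $K(B)\to THH(B)^{h\mathbb T}$, where $v_{n+1}$ is detected by $t\mu$. The case $n=1$ of this detection goes back to [AR], and the general case is due to Hahn and Wilson [HW].

In Section 2 we show that this one relation makes the circle trace injective on all primitives of the chromatic comodule $BP_*/(p^\infty,\dots,v_n^\infty)$. A Greek letter element can therefore die in K-theory only as the boundary of a class of lower height. The rest of the paper rules out such boundaries. For Theorem A we do this by lifting classes from $TC$ of Witt vectors to $TC$ of spherical Witt vectors, and by applying a fiber square of Devalapurkar and Raksit [DR].

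**Conventions.** We write $\mathbb T$ for the circle and $\otimes$ for the smash product. K-theory is $p$-localized. The spectra $THH$ and $TC$, and their homotopy orbits and Tate constructions, are $p$-completed.

## 2. The circle trace and chromatic primitives

For $n\geq0$ let $\Gamma_n$ be the fiber of $S\to L_n^fS$, and put $\Gamma_{-1}=S$. Write $I_{n+1}=(p,v_1,\dots,v_n)$. By the localization theorem [Ra93],
$$BP_*\Gamma_n=\Sigma^{-n-1}N^{n+1},\qquad N^{n+1}=BP_*/(p^\infty,v_1^\infty,\dots,v_n^\infty).$$

Let $BP\langle n\rangle$ be an $E_3$-$MU$-algebra form as in [HW]. We take $BP\langle0\rangle=\mathbb Z_{(p)}$ and $BP\langle1\rangle=\ell$, the Adams summand. Put
$$P_n=THH(BP\langle n\rangle/MU)^{h\mathbb T}.$$

We use [HW, Theorems E and F]. The ring $THH_*(BP\langle n\rangle/MU)$ is polynomial over $BP\langle n\rangle_*$, up to completion, on even generators. One generator is $\mu=\sigma^2v_{n+1}$. There is an isomorphism of $BP\langle n\rangle_*$-algebras
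$$\pi_*P_n\cong THH_*(BP\langle n\rangle/MU)[[t]],\qquad |t|=-2,$$
under which $v_{n+1}$ maps to $t\mu$.

In particular, $p,v_1,\dots,v_n$ is a regular sequence on $\pi_*P_n$, and $v_{n+1}$ is not nilpotent in the quotient. By regularity the Künneth spectral sequence collapses, giving
$$\pi_*(\Gamma_n\otimes P_n)=\Sigma^{-n-1}\,\pi_*P_n\otimes_{BP_*}N^{n+1}.\tag{1}$$

**Proposition 2.1.** *Let $z\in\pi_d\Gamma_n$ have image $y\in\pi_dS$. If $z$ maps to zero in $\pi_d(\Gamma_n\otimes P_n)$, then $y\in F^{n+2}$.*

*Proof.* Let $h\in N^{n+1}$ be the $BP$-Hurewicz image of $z$. It is primitive, and the image of $z$ in (1) is $1\otimes h$. We claim that $h=0$.

Suppose not. If a primitive is killed by $I_i$, then its product with $v_i$ is again primitive, because $\eta_R(v_i)\equiv v_i$ modulo $I_i$. Multiply $h$ successively by the largest powers of $p,v_1,\dots,v_n$ that leave it nonzero. This gives a nonzero primitive $ah$ killed by $I_{n+1}$, with $a\in BP_*$.

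The subcomodule of $N^{n+1}$ killed by $I_{n+1}$ is a shift of $BP_*/I_{n+1}$, whose primitives are $\mathbb F_p[v_{n+1}]$ [Ra86, Theorem 4.3.2]. Hence
$$ah=\frac{c\,v_{n+1}^s}{p\,v_1\cdots v_n}\qquad\text{for some }c\in\mathbb F_p^\times,\ s\geq0 .$$
By regularity, the map $x\mapsto x/(pv_1\cdots v_n)$ embeds $\pi_*P_n/I_{n+1}$ in $\pi_*P_n\otimes_{BP_*}N^{n+1}$. Since $(t\mu)^s\ne0$, we get $1\otimes ah\neq0$. This contradicts $1\otimes h=0$. So $h=0$, and $z$ has filtration at least one.

A map $f\colon X\to Y$ that is zero on $BP$-homology raises filtration. To see this, let $\overline{BP}$ be the fiber of $S\to BP$. By flatness, $1\otimes f$ is zero on $BP_*(\overline{BP}^{\otimes s}\otimes X)$. So it sends each homotopy class to one that lifts to $\overline{BP}^{\otimes(s+1)}\otimes Y$.

Each of the $n+1$ maps $\Gamma_n\to\Gamma_{n-1}\to\dots\to\Gamma_{-1}=S$ is zero on $BP$-homology, by parity. Therefore $y\in F^{n+2}$. ∎

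## 3. Topological cyclic homology over the Witt vectors

In Sections 3–5 the prime $p$ is odd.

Let $k$ be an algebraically closed field of characteristic $p$, and put $W=W(k)$. Let $S_W$ be the $E_\infty$-ring of spherical Witt vectors [BSY, §2.1]. As a spectrum it is a $p$-completed sum of spheres, one of which is the unit. Also $THH(S_W)\simeq S_W$, with trivial circle action. Put
$$\ell_W=(S_W\otimes\ell)^\wedge_p,\qquad L_W=\ell_W[v_1^{-1}],$$
so that $\pi_*\ell_W=W[v_1]$. We study the fiber sequence
$$\Phi\longrightarrow T\longrightarrow T_0,\qquad T=TC(\ell_W),\quad T_0=TC(W).$$

Put $M=L_1\Gamma_0=\Sigma^{-1}L_1S/p^\infty$. Since $L_1=L_1^f$, there is a cofiber sequence $\Gamma_1\to\Gamma_0\to M$.

**Lemma 3.1.**

(a) *$\pi_iT_0=0$ for even $i\geq2$.*

(b) *$\pi_i(T_0/p)\to\pi_i(L_1T_0/p)$ is an isomorphism for $i\geq2$.*

(c) *$\pi_i(\Gamma_1\otimes T_0)=0$ for $i\geq1$.*

*Proof.* By [HM97], the trace $K(W)^\wedge_p\to T_0$ is an equivalence on connective covers. Since $K(k)^\wedge_p\simeq H\mathbb Z_p$, the localization sequence identifies $\pi_i(T_0/p^a)$ with $K_i(W[1/p];\mathbb Z/p^a)$ for $i\geq2$.

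By [HM03, Theorem A] and [Th], these groups agree with étale K-theory, and hence with their $K(1)$-localizations. This gives (b).

The field $W[1/p]$ has cohomological dimension one. So the same theorem gives, for $s\geq1$,
$$\pi_{2s}(T_0/p^a)=H^0(W[1/p],\mu_{p^a}^{\otimes s}),\qquad \pi_{2s+1}(T_0/p^a)=H^1(W[1/p],\mu_{p^a}^{\otimes(s+1)}).$$
The first system has limit zero, because the cyclotomic character has infinite image. The second has surjective transition maps. The Milnor sequence gives (a).

By (b), $\pi_i(\Gamma_1\otimes T_0/p)=0$ for $i\ge2$. So $\pi_i(\Gamma_1\otimes T_0)$ has no $p$-torsion for $i\geq1$. It is a $p$-power torsion group, which proves (c). ∎

**Lemma 3.2.**

(a) *$\pi_i\Phi$ is a torsion group unless $i\equiv1\pmod q$.*

(b) *$\pi_i(M\otimes\Phi)=0$ for odd $i$.*

*Proof.* (a) Filter $\ell_W$ by the covers $\tau_{\ge mq}\ell_W$. This induces a filtration on $THH(\ell_W)$ whose $m$-th stage is $mq$-connective, and the cyclotomic Frobenius carries filtration $m$ to filtration $pm$ [AMMN, Appendix A].

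We obtain a filtration on $T$ with $\mathrm{Fil}^1T=\Phi$, whose stages have connectivity tending to infinity. For $m\geq1$ the Frobenius is null on the $m$-th graded piece. That piece is therefore the fiber of the canonical map:
$$\mathrm{gr}^mT\simeq\Sigma\big(\mathrm{gr}^mTHH(\ell_W)\big)_{h\mathbb T}.$$

The associated graded of $\ell_W$ is the free $E_1$-$W$-algebra on a class of weight one and degree $q$. The formula for $THH$ of a free algebra gives
$$\mathrm{gr}^mT\simeq\Sigma\big(THH(W)\otimes(S^q)^{\otimes m}\big)_{hC_m}.$$
Each positive homotopy group of $THH(W)\simeq(S_W\otimes THH(\mathbb Z))^\wedge_p$ is killed by a power of $p$. By the homotopy orbit spectral sequence, $\pi_i\mathrm{gr}^mT$ is torsion for $i\neq mq+1$. Only finitely many $m$ contribute to $\pi_i\Phi$, so (a) follows.

(b) We use [DR, Theorem 0.4.2]. For $p$ odd and any connective $E_1$-ring $B$, it identifies
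$$\mathrm{fib}\big(L_{K(1)}TC(B)\to L_{K(1)}TC(\pi_0B)\big)\simeq\Sigma\, THH(L_{K(1)}B)_{h\mathbb T}.$$
Take $B=\ell_W$. The multiplication $THH(L_W)\to L_W$ is equivariant for the trivial action on the target. It is an equivalence, by the corresponding statement for the periodic Adams summand [MS] together with $THH(S_W)\simeq S_W$.

Smashing with $M$ inverts $K(1)$-equivalences. Hence
$$M\otimes\Phi\simeq(L_W/p^\infty)\otimes\Sigma^\infty_+\mathbb{CP}^\infty,$$
which has homotopy only in even degrees. ∎

The next lemma is the main integral input. The classes used in its proof are modeled on the relation between $\mathbb{CP}^\infty$ and Soulé's elements found in [BHM].

**Lemma 3.3.** *If $i>0$ and $i\equiv-1\pmod q$, then $\pi_iTC(S_W)\to\pi_iT_0$ is surjective. Consequently $\pi_iT\to\pi_iT_0$ is surjective with torsion kernel.*

*Proof.* The second assertion follows from the first and Lemma 3.2(a), since $q\geq4$. We prove the first in three steps.

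*Step 1: a fiber sequence.* The cyclotomic Frobenius of $THH(S_W)=S_W$ is the Witt vector Frobenius $\varphi$, followed by $S_W\to S_W^{hC_p}\to S_W^{tC_p}$. By the universal property of $S_W$ this can be checked on Teichmüller elements, where both maps are the $p$-th power.

So the Frobenius has a lift. By [NS, Proposition IV.3.4], $TC(S_W)$ is the pullback of the circle transfer $\Sigma Z\to S_W$ along $1-\varphi\colon S_W\to S_W$, where
$$Z=(S_W\otimes\Sigma^\infty_+\mathbb{CP}^\infty)^\wedge_p.$$
Since $k$ is algebraically closed, $1-\varphi$ is surjective on $\pi_*S_W=W\otimes_{\mathbb Z_p}\pi_*S^\wedge_p$, and its fiber is $S^\wedge_p$. We obtain a fiber sequence
$$S^\wedge_p\xrightarrow{\ f\ }TC(S_W)\xrightarrow{\ g\ }\Sigma Z$$
in which $g$ is surjective on homotopy groups.

Let $b\in\pi_2\Sigma^\infty_+\mathbb{CP}^\infty$ be the class of the 2-cell. Its Pontryagin power $b^r$ has Hurewicz image $r!$ times a generator. Since $\pi_jS=0$ for $0<j<2p-3$, we have
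$$\pi_{2p-4}TC(S_W)=0,\qquad\pi_{2p-4}Z=W\cdot b^{p-2}.\tag{2}$$

*Step 2: a relation modulo $p$.* Write a bar for reduction modulo $p$. Normalize the Adams self-map $v_1$ so that it acts on $ku/p$ by $u^{p-1}$, where $u$ is the Bott class. We claim that
$$v_1\overline{b^r}=\overline{b^{\,r+p-1}}\quad\text{in }\pi_*(\Sigma^\infty_+\mathbb{CP}^\infty/p),\qquad r\geq1.\tag{3}$$

It suffices to treat $r=1$, where both sides lie in the reduced summand $\pi_{2p}(\Sigma^\infty\mathbb{CP}^\infty/p)$. The Atiyah–Hirzebruch spectral sequence has two generators in this degree: $v_1\bar b$ and the $2p$-cell. The latter does not survive, because $\mathcal P^1$ is nonzero on $H^2(\mathbb{CP}^\infty;\mathbb F_p)$. So $\overline{b^p}$ is a multiple of $v_1\bar b$. The ring map $\Sigma^\infty_+\mathbb{CP}^\infty\to ku$ sends both classes to $\overline{u^p}\ne0$. This proves (3).

*Step 3: lifting.* Write $i=2p-3+mq$ and let $c\in\pi_i(T_0/p)$. By Lemma 3.1(b), $c=v_1^mc_0$ for some $c_0\in\pi_{2p-3}(T_0/p)$.

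The fiber of $S_W\to W$ has homotopy in degrees at least $2p-3$. So the fiber of $TC(S_W)\to T_0$, which is the $p$-completed relative K-theory, has homotopy in degrees at least $2p-2$ [Wa, DGM]. Together with (2), this shows that $c_0$ is the image of $\bar x$ for some $x\in\pi_{2p-3}TC(S_W)$.

By (2), $g(x)=ab^{p-2}$ with $a\in W$. Choose $x'\in\pi_iTC(S_W)$ with
$$g(x')=ab^{\,p-2+m(p-1)}.$$
By (3), $g$ kills $v_1^m\bar x-\bar x'$. Hence $v_1^m\bar x-\bar x'=f(w)$ for some $w\in\pi_i(S/p)$.

The group $\pi_i(L_1S/p)\cong\mathbb Z/p$ is generated by the reduction of a generator of the image of $J$. So there is $\alpha\in\pi_iS$ such that $\bar\alpha$ and $w$ agree in $L_1S/p$. By Lemma 3.1(b), $f(\bar\alpha)$ and $f(w)$ have the same image in $T_0/p$. Therefore the integral class $x'+f(\alpha)$ maps to $c$.

It follows that the cokernel of $\pi_iTC(S_W)\to\pi_iT_0$ is $p$-divisible. It is also derived $p$-complete, so it is zero. ∎

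**Proposition 3.4.** *If $d>0$ and $d\equiv-2\pmod q$, then $\pi_d(\Gamma_1\otimes T)\to\pi_dT$ is injective.*

*Proof.* For a $p$-local spectrum $X$ there is a natural exact sequence
$$0\to\pi_{i+1}X\otimes\mathbb Z/p^\infty\to\pi_i(\Gamma_0\otimes X)\to\operatorname{Tors}\pi_iX\to0.\tag{4}$$
By Lemma 3.3, $\pi_{d+1}T\to\pi_{d+1}T_0$ is surjective with torsion kernel. It is therefore an isomorphism after tensoring with $\mathbb Z/p^\infty$, and it is surjective on torsion subgroups.

Let $z\in\pi_d(\Gamma_1\otimes T)$ map to zero in $\pi_dT$, and let $z'$ be its image in $\pi_d(\Gamma_0\otimes T)$. By (4), $z'$ lies in $\pi_{d+1}T\otimes\mathbb Z/p^\infty$. Its image in $\pi_d(\Gamma_0\otimes T_0)$ comes from $\pi_d(\Gamma_1\otimes T_0)$, which is zero by Lemma 3.1(c). Hence $z'=0$.

So $z$ is the boundary of some $x\in\pi_{d+1}(M\otimes T)$. Consider the square
$$\begin{array}{ccc}
\pi_{d+1}(\Gamma_0\otimes T)&\longrightarrow&\pi_{d+1}(M\otimes T)\\
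\downarrow&&\downarrow\\
\pi_{d+1}(\Gamma_0\otimes T_0)&\longrightarrow&\pi_{d+1}(M\otimes T_0).
\end{array}$$

- The left map is surjective. By (4) and Lemma 3.1(a), its target is $\operatorname{Tors}\pi_{d+1}T_0$.
- The bottom map is surjective, by Lemma 3.1(c).
- The right map is injective, by Lemma 3.2(b), since $d+1$ is odd.

Thus the top map is surjective. So $x$ lifts to $\Gamma_0\otimes T$, and its boundary $z$ is zero. ∎

## 4. The inclusion in Theorem A

Let $y\in\pi_dS$ map to zero in $K(R)^\wedge_p$. We show that $y\in F^3$.

**Reduction to $L_W$.** By [BSY, Theorem D], every nonzero $K(1)$-local $E_\infty$-ring maps to the height-one Lubin–Tate theory of some algebraically closed field $k$. That theory is $KU_W=(S_W\otimes KU)^\wedge_p$. So $y$ vanishes in $K(KU_W)^\wedge_p$.

The $L_W$-module $KU_W$ is free on $p-1$ generators of even degree. Hence the transfer $K(KU_W)\to K(L_W)$ sends the unit to $p-1$ times the unit. It follows that $y$ vanishes in $K(L_W)^\wedge_p$.

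If $d=0$, the trace to $\pi_0L_W=W$ shows that $y=0$. Assume now that $d>0$. The Adams–Novikov $E_2$-term is concentrated in internal degrees divisible by $q$, and its 0-line is concentrated in degree zero. So we may assume that $d\equiv-1$ or $d\equiv-2\pmod q$. In the first case it suffices to prove $y\in F^2$.

**Reduction to $T$.** The dévissage and localization theorems of [BM] apply because $W$ is regular Noetherian. They give a fiber sequence
$$K(W)\xrightarrow{\ \tau\ }K(\ell_W)\to K(L_W),$$
where $\tau$ is restriction of scalars. The cyclotomic trace commutes with restriction of scalars. So the image of $y$ in $\pi_dT$ lies in the image of $\tau\colon\pi_dT_0\to\pi_dT$.

This homomorphism is zero. For even $d$, its source vanishes by Lemma 3.1(a). For $d\equiv-1\pmod q$, Lemma 3.3 reduces us to showing that the composite $T\to T_0\xrightarrow{\tau}T$ is zero on homotopy. That composite is induced by the functor
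$$X\longmapsto\mathrm{cofib}(v_1\colon\Sigma^qX\to X),$$
and so equals $1-1=0$ by additivity. Thus $y$ vanishes in $T$, and hence in $T_0$.

**Detection.** Choose a retraction of spectra $S_W\to S^\wedge_p$ of the unit. It induces a unit-preserving equivariant map
$$THH(\ell_W)\simeq(S_W\otimes THH(\ell))^\wedge_p\to THH(\ell)\to THH(\ell/MU).$$
Taking homotopy fixed points gives a unit-preserving map of spectra $T\to P_1$. In the same way we obtain $T_0\to P_0$.

Suppose that $d\equiv-1\pmod q$. Since $y$ is torsion, it lifts to some $z\in\pi_d\Gamma_0$. By (4) and Lemma 3.1(a), the map $\pi_d(\Gamma_0\otimes T_0)\to\pi_dT_0$ is injective. So $z$ vanishes in $\Gamma_0\otimes T_0$, and hence in $\Gamma_0\otimes P_0$. Proposition 2.1 gives $y\in F^2$, as required.

Suppose that $d\equiv-2\pmod q$. Since $\pi_dL_1S=0$, the class $y$ lifts to some $z\in\pi_d\Gamma_1$. By Proposition 3.4, $z$ vanishes in $\Gamma_1\otimes T$, and hence in $\Gamma_1\otimes P_1$. Proposition 2.1 gives $y\in F^3$. ∎

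## 5. The equality in Theorem A, and Corollary B

Let $p\geq5$.

*Proof of the equality.* There are ring maps $\ell_p\to ku_p\to KU_p$, and $K(\ell_p)^\wedge_p\to TC(\ell)$ is injective on homotopy [HM97, DGM]. So it suffices to show that $F^3$ maps to zero in $TC(\ell)$.

We use the complete motivic filtration on $TC(\ell)$ from [HRW]. It receives a filtered map from the even filtration of $S$, for which $\pi_d\mathrm{fil}^wS$ has image $F^{2w-d}$ in $\pi_dS$. Write
$$H^s(w)=\pi_{2w-s}\,\mathrm{gr}^wTC(\ell).$$
The graded pieces are $p$-complete. They vanish for $w<0$, since there $\mathrm{can}$ is invertible and $\mathrm{can}^{-1}\varphi$ is topologically nilpotent.

By [HRW, §6], their reductions modulo $(p,v_1)$ vanish for $s\ge4$. For $s=3$ they are spanned by the classes $\partial\lambda_1\lambda_2v_2^m$, whose weights satisfy $w\equiv2\pmod{p-1}$. Induction on $w$, followed by $p$-completeness, shows that $H^s(w)=0$ for $s\geq4$, and that $H^3(w)=0$ when $p-1$ divides $w$.

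Let $y\in F^3$ have degree $d$. By sparseness, $y$ lifts to $\pi_d\mathrm{fil}^wS$, where either $2w-d\geq4$, or $2w-d=3$ and $p-1$ divides $w$. In both cases the vanishing just proved gives $\pi_d\mathrm{fil}^wTC(\ell)=0$. ∎

*Proof of Corollary B.* Every $\beta_k$ has filtration exactly two [MRW]. So Theorem A shows that $K(R)$ detects the β-family when $L_{K(1)}R\ne0$.

Now suppose that $L_{K(1)}R=0$. Then $R$ is $T(1)$-acyclic, and hence $T(2)$-acyclic by Hahn's theorem [Ha]. The purity theorem [LMMT, CMNN] states that
$$L_{T(i)}K(B)\simeq L_{T(i)}K(L_{T(i-1)\oplus T(i)}B)\qquad(i\geq1)\tag{5}$$
for every $E_1$-ring $B$. Therefore $v_2^{-1}V(1)\otimes K(R)=0$. For large $k$ the class $v_2^k$ then vanishes in $V(1)_*K(R)$, and so its double boundary $\beta_k$ vanishes in $K_*(R)$. This proves the equivalence.

Similarly, if $L_{K(1)}R=0$ then $v_1^k$ vanishes in $\pi_*(R/p)$ for large $k$, and so does its boundary $\alpha_k\in\pi_*R$. Hence any $R$ that detects the α-family has $L_{K(1)}R\neq0$. The conjecture for $n=1$ follows. ∎

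## 6. Proof of Theorem C

**Lemma 6.1.** *The map $K(S)\to K(j_n)$ is an $L_n^f$-equivalence.*

*Proof.* The map $S\to j_n$ is a rational equivalence and a $T(i)$-equivalence for $1\le i\leq n$. By (5), the map on K-theory is a $T(i)$-equivalence for those $i$. It remains to show that it is a rational equivalence.

The map $j_n\to\pi_0j_n$ is a rational equivalence and an isomorphism on $\pi_0$. So it induces a rational equivalence on K-theory [Wa].

The ring map $\pi_0j_n\to\pi_0KU_{(p)}=\mathbb Z_{(p)}$ has torsion kernel. In an $E_\infty$-ring, every element with zero integral Hurewicz image is nilpotent [MNN]. Since $H_*(L_n^fS;\mathbb Z)=\mathbb Q$, this kernel is a nil ideal.

Thus $\pi_0j_n$ is a filtered union of extensions of $\mathbb Z_{(p)}$ by nilpotent torsion ideals. By Goodwillie's theorem [Go], such extensions do not change rational K-theory. So both $K(S)$ and $K(j_n)$ are rationally equivalent to $K(\mathbb Z_{(p)})$, compatibly. ∎

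The spectrum $\Gamma_n\otimes BP\langle n\rangle$ has homotopy
$$\Sigma^{-n-1}BP\langle n\rangle_*/(p^\infty,\dots,v_n^\infty),$$
which lies in degrees at most $-2$. Hence $\tau_{\geq0}L_n^fBP\langle n\rangle\simeq BP\langle n\rangle$, and there is a ring map $j_n\to BP\langle n\rangle$. The circle trace now gives a unit-preserving map $K(j_n)\to P_n$.

The trace to the sphere splits $K(S)\simeq S\oplus\widetilde K$. By [BHM], the corresponding splitting of $TC(S)$ is
$$TC(S)\simeq S^\wedge_p\oplus(\Sigma\mathbb{CP}^\infty_{-1})^\wedge_p.$$

**Lemma 6.2.** *The composite $\widetilde K\to K(j_n)\to P_n$ induces zero on $\pi_*(\Gamma_n\otimes-)$.*

*Proof.* By naturality of the trace, the composite factors through $(\Sigma\mathbb{CP}^\infty_{-1})^\wedge_p$. Completion has no effect after smashing with $\Gamma_n$. Since $P_n$ is a $BP$-module, the homomorphism in question factors through $BP_*(\Gamma_n\otimes\Sigma\mathbb{CP}^\infty_{-1})$.

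The spectrum $\Sigma\mathbb{CP}^\infty_{-1}$ has only odd cells, so this group lies in degrees congruent to $n$ modulo 2. By (1), the target lies in degrees congruent to $n+1$. ∎

*Proof of Theorem C.* Let $y\in\pi_dS$ vanish in $K(j_n)$. The Dennis trace followed by multiplication is a unit-preserving map $K(j_n)\to j_n$. So $y$ vanishes in $L_n^fS$ and lifts to some $z\in\pi_d\Gamma_n$.

The image of $z$ in $\pi_d(\Gamma_n\otimes K(j_n))$ is a boundary $\partial x$. By Lemma 6.1 we may write
$$x=x_0+x_1\in\pi_{d+1}L_n^fK(j_n)\cong\pi_{d+1}L_n^fS\oplus\pi_{d+1}L_n^f\widetilde K .$$
The class $z-\partial x_0\in\pi_d\Gamma_n$ is another lift of $y$. Its image in $\Gamma_n\otimes K(j_n)$ comes from $\partial x_1\in\pi_d(\Gamma_n\otimes\widetilde K)$. By Lemma 6.2 it vanishes in $\Gamma_n\otimes P_n$. Proposition 2.1 gives $y\in F^{n+2}$. ∎
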